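# The q-Ohno–Zagier relation is a sum of Ohno relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okuda and Takeyama proved $q$-analogues of the cyclic sum formula, Ohno's relation and the Ohno–Zagier relation. Their proof of the last uses $q$-polylogarithms, a $q$-hypergeometric difference equation and Heine's summation theorem. We show that none of these is needed: it suffices to add up Ohno's relation over the indices whose entries are 1 and 2. We prove all three theorems in full, using only geometric series and telescoping sums and quoting no results.

## 1. Introduction

### The theorems

Fix $0<q<1$. For integers $n,k\ge1$ put
$$[n]=\frac{1-q^n}{1-q},\qquad u_n=\frac{q^n}{[n]},\qquad v_n=\frac1{[n]}=u_n+1-q,\qquad f_k(n)=u_n^{k-1}v_n .$$
Note that $0<u_n\le q^n$ and $0<v_n\le1$.

An *index* is a nonempty sequence $\mathbf k=(k_1,\dots,k_r)$ of positive integers. Its weight is $|\mathbf k|=\sum k_i$, its depth is $r$, and its height is the number of entries $\ge2$. It is *admissible* if $k_1\ge2$, and then
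$$\zeta_q(\mathbf k)=\sum_{n_1>\dots>n_r>0}f_{k_1}(n_1)\cdots f_{k_r}(n_r).$$
An admissible index and its *dual* are written, with unique $a_i,b_i\ge1$, as
$$\begin{aligned}
\mathbf k&=(a_1+1,\{1\}^{b_1-1},\dots,a_s+1,\{1\}^{b_s-1}),\\
\mathbf k'&=(b_s+1,\{1\}^{a_s-1},\dots,b_1+1,\{1\}^{a_1-1}),
\end{aligned}\tag{1}$$
where $\{1\}^j$ stands for $j$ ones. Define the power series
$$O(\mathbf k)=\sum_{c_1,\dots,c_r\ge0}\zeta_q(k_1+c_1,\dots,k_r+c_r)\,x^{c_1+\dots+c_r}$$
and
$$\Phi_0=\sum_{\mathbf k\ \mathrm{admissible}}\zeta_q(\mathbf k)\,x^{|\mathbf k|-r-s}y^{r-s}z^{s-1},$$
where $r$ and $s$ denote the depth and height of $\mathbf k$. The results of Okuda and Takeyama [OT] are the following.

**Theorem 1 (cyclic sum formula).** If some $k_i\ge2$, then
$$\sum_{i=1}^r\zeta_q(k_i+1,k_{i+1},\dots,k_r,k_1,\dots,k_{i-1})
=\sum_{i=1}^r\sum_{j=0}^{k_i-2}\zeta_q(k_i-j,k_{i+1},\dots,k_r,k_1,\dots,k_{i-1},j+1).$$

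**Theorem 2 (Ohno relation).** $O(\mathbf k)=O(\mathbf k')$ for every admissible $\mathbf k$.

**Theorem 3 (Ohno–Zagier relation).** Let $\alpha+\beta=x+y+(q-1)(z-xy)$ and $\alpha\beta=z$. Put $p_j=x^j+y^j-\alpha^j-\beta^j$, a polynomial in $x,y,z$. Then, in $\mathbb R[[x,y,z]]$,
$$1+(z-xy)\Phi_0=\exp\Bigg(\sum_{k\ge2}\zeta_q(k)\sum_{m\ge0}\frac{(q-1)^m}{m+k}\,p_{m+k}\Bigg).$$

The cases $q=1$ are due to Hoffman–Ohno [HO], Ohno [O] and Ohno–Zagier [OZ], respectively. Bradley [B] independently proved Theorems 1 and 2 and the case $z=0$ of Theorem 3. Theorem 3 is thus the result particular to [OT], and we treat it as the main theorem.

### The best previous proofs

**Theorem 3.** The proof in [OT] follows [OZ]. It introduces a generating function of $q$-polylogarithms and relates it to $\Phi_0$ by a rational change of variables. It then derives a second-order $q$-difference equation, solves it by a ${}_2\phi_1$ series, and evaluates that series by Heine's $q$-Gauss theorem.

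The shortest argument I know is Yamamoto's [Y, §5], written for $q=1$. It replaces the differential equation by a direct product expansion. It still identifies the generating function with a hypergeometric series and then needs a summation theorem to evaluate it. Also for $q=1$, Li [L] deduced the relation from the regularized double shuffle relations.

**Theorem 2.** The simplest proof I know is the connected-sum proof of Seki and Yamamoto [SY].

**Theorem 1.** The standard proof is the partial fraction argument of [HO], adapted to $q$ in [B, OT]. See [S] for a concise account.

### What is new

The new result is that **Theorem 3 is a direct corollary of Theorem 2** (Section 3). The series $\Phi_0$ is a weighted sum of the $O(\mathbf k)$ over indices with entries 1 and 2. Their duals are the indices with no entry 1, and the corresponding sum over those is visibly an infinite product.

This removes the polylogarithms, the change of variables and the difference equation of [OT]. It also removes the hypergeometric series and the summation theorem, which remain in [Y]. I have not found this proof in the literature, even for $q=1$. Related work is credited in Section 5.

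The difficulty is not hidden in Theorem 2, which Section 2 proves from one telescoping sum. That sum is due to Seki and Yamamoto. I only shorten their bookkeeping and claim no new idea for Theorem 2. Similarly, Section 4 proves Theorem 1 with the auxiliary series of Hoffman and Ohno. It does so in one step, without the second auxiliary series and the iteration used in [OT].

## 2. Proof of Theorem 2

Put $d_n=[n]-xq^n=[n](1-xu_n)$. Summing the geometric series in each $c_i$ gives
$$O(\mathbf k)=\sum_{n_1>\dots>n_r>0}\ \prod_{i=1}^r\frac{u_{n_i}^{k_i-1}}{d_{n_i}}.\tag{2}$$
For $0\le x<1$ this is at most $(1-x)^{-r}\zeta_q(\mathbf k)<\infty$. It therefore suffices to prove the theorem for such $x$. The sequence $(d_n)_{n\ge1}$ is then positive, increasing and bounded.

Following [SY], for $m,n\ge0$ let
$$C(m,n)=q^{mn}\,\frac{(d_1\cdots d_m)(d_1\cdots d_n)}{d_1\cdots d_{m+n}}.$$
This function is symmetric, and it satisfies $C(m,0)=1$ and $0<C(m,n)\le q^{mn}$. For $j,n\ge1$ we have $d_{j+n}=[n]+q^nd_j$, so $C(j-1,n)/C(j,n)=1+1/(u_nd_j)$. Hence
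$$\sum_{j>m}\frac{C(j,n)}{d_j}=u_n\sum_{j>m}\big(C(j-1,n)-C(j,n)\big)=u_n\,C(m,n).\tag{3}$$
Set $u_0=\infty$. The first and last members of (3) then agree for $n=0$ too, both being infinite.

On functions $F:\mathbb Z_{\ge0}^2\to(0,\infty]$ define
$$(AF)(m,n)=u_mF(m,n),\qquad (BF)(m,n)=\sum_{j>m}\frac{F(j,n)}{d_j}.$$
Let $\bar A,\bar B$ be the same operators acting on the second variable. Barred operators commute with unbarred ones, because all terms are positive. By (3) and symmetry,
$$BC=\bar AC,\qquad AC=\bar BC.$$
In a word applied to $C$, we may thus replace the rightmost letter by its barred partner and move that partner to the left of all unbarred letters. Repeating this gives
$$B^{b_s}A^{a_s}\cdots B^{b_1}A^{a_1}\,C=\bar B^{a_1}\bar A^{b_1}\cdots\bar B^{a_s}\bar A^{b_s}\,C.$$
Evaluate at $(0,0)$. By (1), the word on the left is $BA^{k_r-1}\cdots BA^{k_1-1}$, so the left side is the sum (2) for $O(\mathbf k)$. In the same way the right side is $O(\mathbf k')$. ∎

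## 3. Proof of Theorem 3

Put $t=z-xy$. We work in $\mathbb R[[x,y,z]]$. All infinite sums and products below converge absolutely, coefficient by coefficient, because $u_n\le q^n$.

**Step 1: write $\Phi_0$ in terms of $O$.** Let $E$ be the set of admissible indices whose entries are all 1 or 2. If $\mathbf e\in E$ has $l$ ones and $s$ twos, put $\omega(\mathbf e)=y^lt^{s-1}$. Then
$$\Phi_0=\sum_{\mathbf e\in E}\omega(\mathbf e)\,O(\mathbf e).\tag{4}$$
To see this, collect the terms on the right that contain a given $\zeta_q(k_1,\dots,k_r)$. We must take $e_1=2$, and for each $i\ge2$ we independently choose $e_i\in\{1,2\}$ with $e_i\le k_i$. Therefore:

- the first entry contributes $x^{k_1-2}$;
- a later entry $k_i=1$ contributes $y$;
- a later entry $k_i\ge2$ contributes $yx^{k_i-1}+tx^{k_i-2}=zx^{k_i-2}$.

The product of these contributions is the monomial attached to $\zeta_q(\mathbf k)$ in $\Phi_0$. This proves (4).

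**Step 2: dualize.** The elements of $E$ are exactly the indices (1) with $a_1=\dots=a_s=1$. Such an index has dual $(b_s+1,\dots,b_1+1)$, and its $\omega$ is $t^{s-1}\prod y^{b_i-1}$. Apply Theorem 2 to each term of (4), insert (2), and sum the geometric series in each $b_i$:
$$\begin{aligned}
1+t\Phi_0&=1+\sum_{s\ge1}\ \sum_{b_1,\dots,b_s\ge1}t^s\,y^{b_1+\dots+b_s-s}\,O(b_s+1,\dots,b_1+1)\\
&=1+\sum_{s\ge1}\ \sum_{n_1>\dots>n_s>0}\ \prod_{i=1}^s\frac{t\,u_{n_i}}{d_{n_i}(1-yu_{n_i})}\\
&=\prod_{n\ge1}\left(1+\frac{t\,u_nv_n}{(1-xu_n)(1-yu_n)}\right).
\end{aligned}\tag{5}$$

**Step 3: take the logarithm.** Put $\varepsilon=q-1$, so that $v_n=u_n-\varepsilon$. By the definition of $\alpha$ and $\beta$, the $n$th factor in (5) is $R(u_n)$, where
$$R(u)=1+\frac{t\,u(u-\varepsilon)}{(1-xu)(1-yu)}=\frac{(1-\alpha u)(1-\beta u)}{(1-xu)(1-yu)}.$$
The second expression gives $\log R(u)=\sum_{j\ge1}p_ju^j/j$. This makes sense for every real $u$, since each monomial of $p_j$ has degree at least $j/2$. The first expression gives $R(\varepsilon)=1$. Subtracting $(u_n/\varepsilon)\log R(\varepsilon)=0$ from $\log R(u_n)$, we get
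$$\log R(u_n)=\sum_{j\ge2}\frac{p_j}{j}\big(u_n^j-\varepsilon^{j-1}u_n\big)=\sum_{j\ge2}\frac{p_j}{j}\sum_{k=2}^j\varepsilon^{j-k}f_k(n).$$
The last equality holds because $f_k(n)=u_n^k-\varepsilon u_n^{k-1}$, so the inner sum telescopes. Summing over $n$ gives
$$\log(1+t\Phi_0)=\sum_{j\ge2}\frac{p_j}{j}\sum_{k=2}^j(q-1)^{j-k}\zeta_q(k).$$
With $j=m+k$, this is Theorem 3. ∎

## 4. Proof of Theorem 1

Let $m>n\ge1$ and $h=u_{m-n}$. From $[m]-[n]=q^n[m-n]$ we get
$$u_mv_n=h(v_n-v_m)=h(u_n-u_m).$$
In particular $hv_m=(h-u_m)v_n$. So for every $k\ge1$,
$$\begin{aligned}
\sum_{j=0}^{k-2}f_{k-j}(m)f_{j+1}(n)&=v_m\,u_mv_n\sum_{j=0}^{k-2}u_m^{k-2-j}u_n^j
=hv_m\big(u_n^{k-1}-u_m^{k-1}\big)\\
&=(u_{m-n}-u_m)f_k(n)-u_{m-n}f_k(m).
\end{aligned}\tag{6}$$

For an index with some $k_i\ge2$, put
$$T(\mathbf k)=\sum_{n_1>\dots>n_r>0}f_{k_1}(n_1)\cdots f_{k_r}(n_r)\sum_{n_1-n_r<l\le n_1}u_l .$$
The product of the $f$'s is at most $q^{n_r}$, and the inner sum is at most $q^{n_1-n_r}/(1-q)$. Each term is therefore at most $q^{n_1}/(1-q)$, and $T(\mathbf k)$ is finite.

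In (6) take $(k,m,n)=(k_1,n_1,n_{r+1})$. Multiply by $\prod_{i=2}^rf_{k_i}(n_i)$ and sum over $n_1>\dots>n_{r+1}>0$. On the right, sum the first term over $n_1$ and the second over $n_{r+1}$, using
$$\sum_{n_1>n_2}\big(u_{n_1-n_{r+1}}-u_{n_1}\big)=\sum_{n_2-n_{r+1}<l\le n_2}u_l,
\qquad
\sum_{0<n_{r+1}<n_r}u_{n_1-n_{r+1}}=\sum_{n_1-n_r<l<n_1}u_l .$$
Both multiple series have nonnegative terms, so these orders of summation are allowed. The first series is $T(k_2,\dots,k_r,k_1)$. The second is $T(\mathbf k)$ without its terms $l=n_1$, and those terms add up to $\zeta_q(k_1+1,k_2,\dots,k_r)$. Hence
$$\sum_{j=0}^{k_1-2}\zeta_q(k_1-j,k_2,\dots,k_r,j+1)=\zeta_q(k_1+1,k_2,\dots,k_r)+T(k_2,\dots,k_r,k_1)-T(k_1,\dots,k_r).$$
Add this identity over the $r$ cyclic shifts of $\mathbf k$. The $T$'s cancel, leaving Theorem 1. ∎

## 5. Remarks

**A linear form of Theorem 3.** Expand $t=z-xy$ in the first line of (5) and compare coefficients. The sum of $\zeta_q(\mathbf k)$ over the admissible indices of weight $w$, depth $r$ and height $s$ is then
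$$\sum_{j=s}^{\min(r,\,w-r)}(-1)^{j-s}\binom{j-1}{s-1}\sum_{\substack{\mathbf a,\mathbf b\in\mathbb Z_{>0}^j\\ |\mathbf a|=w-r,\ |\mathbf b|=r}}\zeta_q(a_1+b_1,\dots,a_j+b_j).$$
This identity is an integer linear combination of Ohno relations. The powers of $q-1$ in Theorem 3 arise only when the logarithm is taken.

For $q=1$ and $s=1$, this is the formula of Kaneko and Sakata [KS]. Murahara and Sakata [MS] reproved and generalized their formula using the derivation relations, which are equivalent to Ohno's relation modulo duality. Kajikawa [K] had earlier used the derivation relations to prove the duality of the sums of fixed weight, depth and height. These are the closest precedents I know for Steps 1 and 2, and I do not claim the linear formula at $q=1$ as new.

**The classical case.** Sections 2 and 3 also apply at $q=1$, where $u_n=v_n=1/n$ and $d_n=n-x$. In (3), use the bound $C(m,n)\le d_1/d_{m+1}$ for $n\ge1$, and the divergence of $\sum 1/d_j$ for $n=0$. In Section 3, each coefficient is a finite combination of convergent multiple zeta values. Step 3 becomes immediate, because $p_1=0$. This proves the original theorem of Ohno and Zagier without the hypergeometric equation or Gauss's theorem.
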